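\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsfonts}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[Nonuniform Thickness of Submanifolds]{Nonuniform Thickness of Submanifolds and Weighted Reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonuniform thickness formula is proved for closed $C^{1}$ submanifolds of $\R^{n}$ of every dimension and codimension, with explicit focal radii in the $C^{2}$ case. The almost injectivity radius of a $C^{1}$ curve or a $C^{2}$ submanifold is identified with a weighted reach, which is defined for all compact sets and is upper semicontinuous in the Hausdorff topology. The sets collapsed by the weighted exponential map are shown to be inversions of convex sets, and every compact convex set occurs. A lower bound on the thickness gives a $C^{1,1/2}$ estimate, with an exponent that is optimal for curves. Compactness and the existence of ideal weighted knots follow. A closed curve has positive thickness for some weight exactly when its bending energy is finite.
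\end{abstract}
\maketitle

\section{Introduction}

The thickness of a closed submanifold $K$ of $\R^{n}$ measures how far a tube of constant radius about $K$ can grow before its normal discs meet. It coincides with the reach of [F] H. Federer. Formulas for the thickness and the existence of thickest, or ideal, shapes were obtained in [LSDR] R. A. Litherland, J. Simon, O. Durumeric and E. Rawdon, [GM] O. Gonzalez and J. H. Maddocks, [CKS] J. Cantarella, R. B. Kusner and J. M. Sullivan, and [D1] O. C. Durumeric, among others.

In [D2], Durumeric replaced the uniform tube by
\[
O(K,\mu r)=\bigcup\nolimits_{q\in K}B(q,r\mu(q)),
\]
where $\mu$ is a positive weight on $K$. He introduced a weighted exponential map $\exp^{\mu}$, three injectivity radii $DIR$, $TIR$, $AIR$, and two geometric radii $LR$, $UR$, all of which are recalled below. His main result is the following.

\medskip
\textbf{NONUNIFORM THICKNESS FORMULA FOR CURVES} \emph{[D2, Theorem 1]}

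\emph{If $K\subset\R^{n}$ is a closed one-dimensional submanifold, and $K$ and $\mu$ are $C^{3}$, then}
\[
LR=DIR\leq TIR\leq AIR=UR.
\]
\emph{The five radii agree for a $C^{3}$-open and dense set of weights, and $AIR$ is upper semicontinuous under $C^{2}$ convergence.}
\medskip

It is remarked in [D2], without proof, that much of the theory carries over to submanifolds, with qualitative information on focal points; the explicit formulas and the classification of collapsing are given for curves only. The existence of ideal weighted knots is not settled there. It does not follow from $C^{2}$ semicontinuity, because a thickness bound gives no $C^{2}$ compactness. Later work on weighted curves includes the nonuniform M\"obius energy of [DL] O. C. Durumeric and R. G. Ligo, and the thesis [H] of K. Huerter on a weighted global radius of curvature. We have not been able to consult [H], and for smooth curves formula (1.1) below may overlap with it.

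In this article we treat all dimensions, lower the regularity in the thickness formula to $C^{1}$, and replace $C^{2}$ convergence by Hausdorff convergence. The method is to look at $K$ from one dimension higher. Below the radius $AIR$, a point of $\R^{n}$ can have many $\mu$-closest points in $K$, but we will see that a point of $\R^{n+1}-\R^{n}$ has only one.

\begin{definition}
A \emph{weighted set} $(K,\mu)$ is a nonempty compact set $K\subset\R^{n}$ with a continuous function $\mu:K\rightarrow(0,\infty)$. It is a \emph{weighted submanifold} if $K$ is a $C^{1}$ submanifold without boundary, not necessarily connected, of dimension $k$ with $1\leq k\leq n-1$. It is a \emph{$C^{j}$ pair} if in addition $K$ and $\mu$ are $C^{j}$. Weighted sets \emph{converge} if their graphs $\{(x,\mu(x)):x\in K\}$ converge in the Hausdorff distance.
\end{definition}

\begin{definition}
Regard $\R^{n}$ as $\R^{n}\times\{0\}\subset\R^{n+1}$. For $p\in\R^{n+1}$ put
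\[
F_{p}(x)=|p-x|^{2}\mu(x)^{-2},\quad G(p)=\min_{K}F_{p},\quad M_{p}=\{x\in K:F_{p}(x)=G(p)\}.
\]
The \emph{weighted reach} $WR(K,\mu)$ is the supremum of all $R\geq0$ such that $M_{p}$ is a single point whenever $p\in\R^{n+1}-\R^{n}$ and $G(p)<R^{2}$.
\end{definition}

For $\mu=1$ this is Federer's reach. The next two definitions extend those of [D2].

\begin{definition}
Let $(K,\mu)$ be a $C^{1}$ pair with normal bundle $NK$. Put $r_{\mu}=(\max|\grad\mu|)^{-1}\in(0,\infty]$ and $D(r)=\{(q,w)\in NK:|w|<r\}$. On $D(r_{\mu})$ define
\[
\exp^{\mu}(q,w)=q-\mu(q)|w|^{2}\grad\mu(q)+\mu(q)\sqrt{1-|\grad\mu(q)|^{2}|w|^{2}}\;w.
\]
The radii $DIR$, $TIR$ and $AIR$ are the suprema of the $r\in[0,r_{\mu})$ for which, respectively,

i. $\exp^{\mu}\mid D(r)$ is a diffeomorphism onto its image (for $C^{2}$ pairs),

ii. $\exp^{\mu}\mid D(r)$ is a homeomorphism onto its image,

iii. $\exp^{\mu}$ maps some open dense subset of $D(r)$ homeomorphically onto an open subset of $\R^{n}$.
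\end{definition}

\begin{definition}
For a $C^{1}$ pair, $\frac{1}{2}DCSD$ is the infimum of $\sqrt{\Sigma}$ over the \emph{double critical pairs}, that is, the critical points off the diagonal of
\[
\Sigma(x,y)=|x-y|^{2}(\mu(x)+\mu(y))^{-2}.
\]
$FocRad^{-}$ is the supremum of the $r\in[0,r_{\mu})$ such that
\[
\liminf_{x\rightarrow q}\frac{F_{p}(x)-F_{p}(q)}{|x-q|^{2}}\geq0\quad\text{whenever }(q,w)\in D(r)\text{ and }p=\exp^{\mu}(q,w).
\]
$FocRad^{0}$ is defined in the same way with $>0$ in place of $\geq0$. Finally,
\[
LR=\min\left(\tfrac{1}{2}DCSD,FocRad^{0}\right),\qquad UR=\min\left(\tfrac{1}{2}DCSD,FocRad^{-}\right).
\]
\end{definition}

For $C^{2}$ pairs, Proposition 6 expresses both focal radii in closed form through the second fundamental form of $K$ and the first two derivatives of $\mu$. For curves these expressions are the ones used as definitions in [D2].

For distinct $q,x\in K$, let $d=|x-q|$, and let $u^{T}$ and $u^{N}$ be the tangential and normal parts at $q$ of $u=(x-q)/d$. Put
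\begin{align*}
\Delta(q,x)&=d^{-2}\left(\mu(x)^{2}-\left|\mu(q)u^{T}+d\grad\mu(q)\right|^{2}\right),\\
\Lambda(q,x)&=|\grad\mu(q)|^{2}+\left(d^{-1}\mu(q)|u^{N}|+\sqrt{\Delta(q,x)}\right)^{2}\quad\text{if }\Delta(q,x)\geq0.
\end{align*}

\begin{theorem}
The following hold in every dimension and codimension.

i. Every $C^{1}$ pair satisfies
\begin{equation}
WR=UR=\left(\sup\{\Lambda(q,x):q\neq x,\ \Delta(q,x)>0\}\right)^{-\frac{1}{2}}.
\end{equation}
If $k=1$, this number equals $AIR$. Every $C^{2}$ pair satisfies
\[
LR=DIR\leq TIR\leq AIR=WR=UR.
\]

ii. Fix a closed $C^{2}$ submanifold $K$. For each $C^{2}$ weight $\mu$, the equality $DIR(K,\mu+t)=AIR(K,\mu+t)$ holds for all but countably many $t>-\min\mu$. The equality $DIR=AIR$ holds on an open dense subset of $C^{2}(K,(0,\infty))$ which, for each $\mu$, contains $\mu+t$ for almost every such $t$.

iii. If weighted sets $(K_{i},\mu_{i})$ converge to a weighted set $(K,\mu)$, then
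\[
\limsup_{i\rightarrow\infty}WR(K_{i},\mu_{i})\leq WR(K,\mu).
\]
In particular, $AIR$ is upper semicontinuous in the Hausdorff topology on $C^{2}$ pairs and on one-dimensional $C^{1}$ pairs.
\end{theorem}

For $\mu=1$, the last expression in (1.1) is Federer's formula [F, 4.18]. For pairs of dimension $k\geq2$ which are only $C^{1}$, we prove $AIR\leq WR$ and do not claim equality. Corollary 2 shows that for these pairs too, the tubes of radius less than $WR$ are embedded disc bundles.

By [D2, Theorem 2], the exponential map of a curve loses injectivity below $AIR$ only by collapsing an arc of a circle to a point. Inversion about that point turns the arc into a segment, and this is the form in which the result generalizes. Let $\iota_{p}$ be the inversion in the unit sphere centered at $p$.

\begin{theorem}
\textbf{Convex Collapsing Property}

Let $(K,\mu)$ be a weighted set, and let $p\in\R^{n}$ satisfy $0<G(p)<WR^{2}$.

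i. $\iota_{p}(M_{p})$ is convex.

ii. If $(K,\mu)$ is a weighted submanifold, then this convex set has dimension $j\leq k$, and for $j\geq1$ the set $M_{p}$ lies on a round $j$-sphere through $p$.

iii. For a $C^{1}$ pair, the preimage of $p$ under $\exp^{\mu}\mid D(WR)$ consists of one vector of length $\sqrt{G(p)}$ over each point of $M_{p}$. Moreover, $TIR$ is the infimum of $WR$ and the numbers $\sqrt{G(p')}$ for which $p'\in\R^{n}$ and $M_{p'}$ is not a point.

iv. Conversely, for $1\leq k<n$, every nonempty compact convex subset of $\R^{k}$ is congruent to $\iota_{p}(M_{p})$ for some $k$-dimensional $C^{\infty}$ pair in $\R^{n}$ and some $p$ with $0<G(p)<AIR^{2}$.
\end{theorem}

On $M_{p}$ one has $\mu(x)=|x-p|/r$, where $r^{2}=G(p)$. On a circle of curvature $\kappa$ through $p$, this is the weight $\frac{2}{\kappa r}\cos(\frac{\kappa s}{2}+a)$ found in [D2].

Uniform thickness bounds the curvature. Nonuniform thickness does not, since a concave weight can compensate for a sharp bend. The next theorem gives the bounds that remain.

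\begin{theorem}
Let $(K,\mu)$ be a weighted submanifold with $WR\geq R>0$.

i. For all $q,x\in K$,
\[
|\mu(x)-\mu(q)|\leq\frac{|x-q|}{R}\quad\text{and}\quad\operatorname{dist}(x-q,TK_{q})\leq\frac{2|x-q|^{3/2}}{\sqrt{R\mu(q)}}.
\]
Hence $K$ is $C^{1,1/2}$. The exponent $\frac{1}{2}$ cannot be raised, even for curves with $C^{1}$ weights.

ii. If $k=1$, then the arclength parametrizations of $K$ are in $W^{2,2}$, and
\[
\int_{K}\kappa^{2}\,ds\leq4\int_{K}\frac{ds}{R^{2}\mu^{2}}.
\]
Conversely, every closed one-dimensional submanifold with $W^{2,2}$ arclength parametrizations has a $C^{1}$ weight with $AIR>0$.
\end{theorem}

\begin{theorem}
i. Fix $R>0$, $0<c_{1}\leq c_{2}$ and a closed ball in $\R^{n}$. The $k$-dimensional weighted submanifolds in this ball with $c_{1}\leq\mu\leq c_{2}$ and $WR\geq R$ form a sequentially compact class with finitely many ambient isotopy types. $WR$ attains a maximum on each isotopy type in the class.

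ii. Fix a tame knot type and a $C^{1}$ function $m:\R/L\mathbf{Z}\rightarrow(0,\infty)$. Among the unit speed $C^{1}$ embeddings $\gamma:\R/L\mathbf{Z}\rightarrow\R^{3}$ of this type, weighted by $\mu(\gamma(s))=m(s)$, there is one which maximizes $AIR$. If $m$ is $C^{1,1}$, then the maximum is positive and every maximizer is $C^{1,1}$.
\end{theorem}

Section 2 fixes notation. Section 3 characterizes $WR$ by an inequality, from which semicontinuity and convexity follow. The thickness formula is proved in Section 4, and the three injectivity radii are determined in Section 5. Section 6 has the examples needed for the converse statements. Regularity and compactness are treated in Section 7.

\section{Further Notation and Definitions}

\begin{notation}
When a point $q$ of a submanifold is understood, $v^{T}$ and $v^{N}$ are the components of $v$ in $TK_{q}$ and $NK_{q}$. $UTK$ is the unit tangent bundle, and $\II$ is the vector valued second fundamental form. We abbreviate $f=\mu^{2}$.
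\end{notation}

\begin{definition}
Let $(K,\mu)$ be a weighted set. For $p,b\in\R^{n}$, $\lambda>0$ and $q,x\in K$ put
\begin{align*}
H_{p,\lambda}(x)&=|p-x|^{2}-\lambda f(x),\\
E_{q,b}(x)&=f(x)-f(q)+2\mu(q)\,b\cdot(x-q),\\
S_{q}&=\{b\in\R^{n}:E_{q,b}(x)\leq o(|x-q|)\text{ as }x\rightarrow q\text{ in }K\},\\
\Omega_{R}&=\{(p,\lambda):0<\lambda<R^{2},\ \min\nolimits_{K}H_{p,\lambda}<0\}.
\end{align*}
\end{definition}

The set $\Omega_{R}$ is open. $H_{p,\lambda}(x)$ is the power of $p$ with respect to the ball $B(x,\sqrt{\lambda}\mu(x))$; relating weighted distances to powers by adding a dimension is a familiar device for Voronoi diagrams [A]. For $t>0$ and $\hat{p}=(p,\pm\sqrt{t})\in\R^{n+1}$,
\begin{equation}
f\cdot(F_{\hat{p}}-\lambda)=H_{p,\lambda}+t.
\end{equation}
So $G(\hat{p})=\lambda$ if and only if $\min H_{p,\lambda}=-t$, and then $F_{\hat{p}}$ and $H_{p,\lambda}$ have the same minimizers. Therefore \emph{$WR\geq R$ if and only if $H_{p,\lambda}$ has a unique minimizer for every $(p,\lambda)\in\Omega_{R}$.} In that case we denote the minimizer by $\pi(p,\lambda)$. The map $\pi$ is continuous, by uniqueness and the compactness of $K$.

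If $p=q+\lambda\mu(q)b$, then expanding the squares gives
\begin{equation}
\begin{aligned}
H_{p,\lambda}(x)-H_{p,\lambda}(q)&=|x-q|^{2}-\lambda E_{q,b}(x),\\
H_{p,\lambda}(q)&=\lambda f(q)(\lambda|b|^{2}-1).
\end{aligned}
\end{equation}
In particular, for $b\neq0$ and $p=q+\mu(q)b/|b|^{2}$ we have $F_{p}(q)=|b|^{-2}$ and
\begin{equation}
f(x)\left(F_{p}(x)-F_{p}(q)\right)=|x-q|^{2}-|b|^{-2}E_{q,b}(x).
\end{equation}

Now let $(K,\mu)$ be a $C^{1}$ pair, and write $g=\grad\mu(q)$. Since $E_{q,b}(x)=2\mu(q)(g+b^{T})\cdot(x-q)+o(|x-q|)$, we have $S_{q}=-g+NK_{q}$. In (2.2), $q$ is a critical point of $H_{p,\lambda}$ exactly when $b\in S_{q}$. For $w\in NK_{q}$ with $0<|w|<r_{\mu}$, put
\begin{equation}
\xi=\sqrt{|w|^{-2}-|g|^{2}}\,\frac{w}{|w|},\qquad b=\xi-g.
\end{equation}
Then $|b|=1/|w|$ and $\exp^{\mu}(q,w)=q+\mu(q)b/|b|^{2}$. For $r\leq r_{\mu}$, the map $w\mapsto b$ is a diffeomorphism from $\{0<|w|<r\}$ onto $\{b\in S_{q}:|b|>1/r\}$. Consequently, $q$ is a critical point of $F_{p}$ with $F_{p}(q)<r^{2}$ if and only if $p=\exp^{\mu}(q,w)$ for some $|w|<r$. This $w$ is unique, and $|w|^{2}=F_{p}(q)$; compare [D2, Proposition 1]. We call $(q,w)$ \emph{minimizing} if $q\in M_{p}$.

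\begin{lemma}
Let $p=\exp^{\mu}(q,w)$ with $w\neq0$, let $x\neq q$, and put $\nu(q,x)=\mu(q)(x-q)^{N}/|x-q|^{2}$. Then
\begin{gather}
\Delta(q,x)=\frac{E_{q,-g}(x)}{|x-q|^{2}}+|\nu(q,x)|^{2}-|g|^{2},\\
f(x)\left(F_{p}(x)-F_{p}(q)\right)=|w|^{2}|x-q|^{2}\left(|\xi-\nu(q,x)|^{2}-\Delta(q,x)\right).
\end{gather}
\end{lemma}

\begin{proof}
With $d$ and $u$ as in Section 1, $d^{2}|\nu|^{2}=f(q)(1-|u^{T}|^{2})$. So $d^{2}$ times the right side of (2.5) is
\[
f(x)-f(q)|u^{T}|^{2}-2\mu(q)d\,g\cdot u-d^{2}|g|^{2}=d^{2}\Delta(q,x).
\]
Next, $E_{q,b}(x)=E_{q,-g}(x)+2d^{2}\xi\cdot\nu$ and $|b|^{2}=|\xi|^{2}+|g|^{2}$. Hence $|b|^{2}-d^{-2}E_{q,b}(x)=|\xi-\nu|^{2}-\Delta$, and (2.6) follows from (2.3).
\end{proof}

\section{Basic Properties of $WR$}

The first proposition is a weighted version of [F, 4.8 and 4.18]. Its first step adapts the fixed point argument of Vlasov [V] for Chebyshev sets. Inequalities of the type (b), with an error term quadratic in the subgradient, occur in the theory of $\varphi$-convex functions [DMT].

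\begin{proposition}
For a weighted set and $0<R<\infty$, the following are equivalent.

a. $WR\geq R$.

b. For all $q,x\in K$ and $b\in S_{q}$,
\begin{equation}
E_{q,b}(x)\leq\max(R^{-2},|b|^{2})\,|x-q|^{2}.
\end{equation}

c. If $(p,\lambda)\in\Omega_{R}$ and $q$ minimizes $H_{p,\lambda}$, then for all $x\in K$,
\begin{equation}
H_{p,\lambda}(x)-H_{p,\lambda}(q)\geq\min\left(1-\frac{\lambda}{R^{2}},\ \frac{-H_{p,\lambda}(q)}{\lambda f(q)}\right)|x-q|^{2}.
\end{equation}
\end{proposition}

\begin{proof}
(b)$\Rightarrow$(c). Write $p=q+\lambda\mu(q)b$. By (2.2), $\lambda E_{q,b}(x)\leq|x-q|^{2}$ on $K$, so $b\in S_{q}$. Substituting (3.1) in (2.2) gives (3.2).

(c)$\Rightarrow$(a). The coefficient in (3.2) is positive, so the minimizer is unique.

(a)$\Rightarrow$(b). \textbf{Step 1.} We show that (3.1) holds if $q=\pi(p,\lambda)$ and $p=q+\lambda\mu(q)b$ for some $(p,\lambda)\in\Omega_{R}$.

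Let $\lambda_{0}\geq\lambda$ be the supremum of all $l>0$ such that $lE_{q,b}(x)\leq|x-q|^{2}$ on $K$. We must prove $\lambda_{0}\geq\min(R^{2},|b|^{-2})$. Suppose not, and put $p_{0}=q+\lambda_{0}\mu(q)b$. By (2.2), $z_{0}=(p_{0},\lambda_{0})$ lies in $\Omega_{R}$ and $\pi(z_{0})=q$. Take a closed ball in $\Omega_{R}$ centered at $z_{0}$. For small $\varepsilon>0$, the continuous map
\[
z\longmapsto z_{0}+\varepsilon\left(z_{0}-(\pi(z),0)\right)
\]
sends this ball into itself. By Brouwer's theorem it has a fixed point $(p_{1},\lambda_{1})$. Put $q_{1}=\pi(p_{1},\lambda_{1})$, and define $b_{1}$ by $p_{0}=q_{1}+\lambda_{0}\mu(q_{1})b_{1}$. The fixed point equation says that
\[
\lambda_{1}=(1+\varepsilon)\lambda_{0},\qquad p_{1}=q_{1}+\lambda_{1}\mu(q_{1})b_{1}.
\]
By (2.2), $\lambda_{1}E_{q_{1},b_{1}}(x)\leq|x-q_{1}|^{2}$ on $K$. The same inequality then holds with the smaller factor $\lambda_{0}$, so $q_{1}$ minimizes $H_{p_{0},\lambda_{0}}$. Thus $q_{1}=q$ and $b_{1}=b$. Now $\lambda_{1}>\lambda_{0}$ contradicts the definition of $\lambda_{0}$.

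\textbf{Step 2.} Let $q\in K$ and $b\in S_{q}$ be arbitrary, and put $p_{\lambda}=q+\lambda\mu(q)b$. For small $\lambda$, (2.2) shows that $(p_{\lambda},\lambda)\in\Omega_{R}$, and that $q_{\lambda}=\pi(p_{\lambda},\lambda)$ satisfies
\[
|q_{\lambda}-q|^{2}\leq\lambda E_{q,b}(q_{\lambda}).
\]
Since $E_{q,b}$ is bounded, $q_{\lambda}\rightarrow q$ as $\lambda\rightarrow0$. Since $b\in S_{q}$, the same inequality then gives $|q_{\lambda}-q|=o(\lambda)$. Hence $b_{\lambda}=(p_{\lambda}-q_{\lambda})/(\lambda\mu(q_{\lambda}))$ tends to $b$. Apply Step 1 to $(q_{\lambda},b_{\lambda})$ and let $\lambda\rightarrow0$.
\end{proof}

\begin{proposition}
$WR$ is upper semicontinuous on weighted sets.
\end{proposition}

\begin{proof}
Let $(K_{i},\mu_{i})\rightarrow(K,\mu)$ with $WR(K_{i},\mu_{i})\geq R>0$ for all $i$. It suffices to show $WR(K,\mu)\geq R$. Let $(p,\lambda)$ be in the set $\Omega_{R}$ of $(K,\mu)$. The minima of $(x,m)\mapsto|p-x|^{2}-\lambda m^{2}$ over the graphs of the $\mu_{i}$ converge to its minimum over the graph of $\mu$, so they are eventually negative. Along a subsequence, the minimizers $(q_{i},\mu_{i}(q_{i}))$ converge to a minimizer $(q,\mu(q))$. Each $(x,\mu(x))$ is a limit of points of the graphs of the $\mu_{i}$. Therefore (3.2) passes to the limit, and $q$ is the only minimizer of $H_{p,\lambda}$.
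\end{proof}

\begin{proposition}
If $(K,\mu)$ is a weighted set, $p\in\R^{n}$ and $0<G(p)<WR^{2}$, then $\iota_{p}(M_{p})$ is convex.
\end{proposition}

\begin{proof}
Take $p=0$, write $\iota=\iota_{0}$ and $\lambda=G(0)$, and fix $R$ with $\sqrt{\lambda}<R<WR$. Note that $0\notin K$. Let $c$ be a point of the convex hull of $\iota(M_{0})$. For small $\varepsilon>0$ put $t=\varepsilon-\varepsilon^{2}|c|^{2}>0$ and $\hat{p}=(\varepsilon c,\sqrt{t})$. Then $|\hat{p}-x|^{2}=|x|^{2}-2\varepsilon c\cdot x+\varepsilon$, so
\[
F_{\hat{p}}=(1+\varepsilon\psi)F_{0},\qquad\text{where }\psi(x)=|\iota x-c|^{2}-|c|^{2}.
\]
Let $\lambda_{\varepsilon}=G(\hat{p})$ and $q_{\varepsilon}\in M_{\hat{p}}$. The function $\psi$ is continuous on $K$. Hence $\lambda_{\varepsilon}\rightarrow\lambda$, and $q_{\varepsilon}\rightarrow q\in M_{0}$ along some sequence $\varepsilon\rightarrow0$.

Let $x\in M_{0}$. By (2.1), $q_{\varepsilon}$ minimizes $H_{\varepsilon c,\lambda_{\varepsilon}}$, with value $-t$. For small $\varepsilon$, the minimum in (3.2) is its second entry. Using also $\lambda_{\varepsilon}\geq(1+\varepsilon\psi(q_{\varepsilon}))\lambda$, we get
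\[
\frac{t\,|x-q_{\varepsilon}|^{2}}{\lambda_{\varepsilon}f(q_{\varepsilon})}\leq f(x)\left(F_{\hat{p}}(x)-\lambda_{\varepsilon}\right)\leq\varepsilon\lambda f(x)\left(\psi(x)-\psi(q_{\varepsilon})\right).
\]
Divide by $\varepsilon$ and pass to the limit. Since $\lambda f(x)=|x|^{2}$ and $\lambda f(q)=|q|^{2}$,
\[
|\iota x-c|^{2}-|\iota q-c|^{2}\geq\frac{|x-q|^{2}}{|x|^{2}|q|^{2}}=|\iota x-\iota q|^{2}.
\]
Equivalently, $(y-\iota q)\cdot(c-\iota q)\leq0$ for all $y\in\iota(M_{0})$. This inequality is affine in $y$, so it holds for $y=c$. Thus $c=\iota q\in\iota(M_{0})$.
\end{proof}

On a weighted submanifold, $(x-q)^{N}=o(|x-q|)$, so $S_{q}+NK_{q}=S_{q}$. We call $g\in TK_{q}$ a \emph{supergradient} at $q$ if $-g\in S_{q}$. If $\mu$ is differentiable at $q$, then $\grad\mu(q)$ is a supergradient. The intersection argument in (i) below is that of [D2, Proposition 1(vi)].

\begin{proposition}
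Let $(K,\mu)$ be a weighted submanifold, and let $R\leq WR$ be positive and finite.

i. Every supergradient $g$ at a point $q$ satisfies $|g|<1/R$, and for $x\neq q$,
\begin{equation}
f(q)\frac{|(x-q)^{N}|^{2}}{|x-q|^{2}}+E_{q,-g}(x)\leq\frac{|x-q|^{2}}{R^{2}}.
\end{equation}

ii. The two inequalities of Theorem 3(i) hold.

iii. $WR<\infty$, and $WR<r_{\mu}$ for a $C^{1}$ pair.
\end{proposition}

\begin{proof}
i. Suppose $|g|\geq1/R$. The set
\[
A=\{q\}\cup\{q+\mu(q)b/|b|^{2}:b\in-g+NK_{q}\}
\]
is a round $(n-k)$-sphere with tangent space $NK_{q}$ at $q$. All these $b$ have $|b|\geq1/R$. By (3.1) and (2.3), $q\in M_{p}$ for every $p\in A$. Since $M_{p}=\{p\}$ for $p\in K$, the sphere $A$ meets $K$ only at $q$, and it does so transversally. This is impossible, because closed submanifolds of complementary dimensions in $\R^{n}$ have intersection number $0$ modulo $2$. So $|g|<1/R$.

Write $d=|x-q|$, $h=|(x-q)^{N}|$ and $\nu=\mu(q)(x-q)^{N}/d^{2}$. For $b=\nu-g$, (3.1) gives
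\[
E_{q,-g}(x)+2|\nu|^{2}d^{2}\leq(R^{-2}+|\nu|^{2})d^{2},
\]
which is (3.3).

ii. The points that have a supergradient are dense. Indeed, given $q_{0}\in K$, a minimizer $q$ of $H_{q_{0},\lambda}$ has $S_{q}\neq\varnothing$ by (2.2), and $|q-q_{0}|^{2}\leq\lambda\max f$. By continuity, it is enough to prove
\[
\mu(x)\leq\mu(q)+d/R\quad\text{and}\quad h^{2}\leq4d^{3}/(R\mu(q))
\]
when $q$ has a supergradient $g$. Choose $b\in-g+NK_{q}$ with $|b|=1/R$. Then (3.1) gives $f(x)\leq(\mu(q)+d/R)^{2}$. This proves the Lipschitz bound on all of $K$.

If $d\geq R\mu(q)$, the bound on $h$ follows from $h\leq d$. Otherwise the Lipschitz bound gives $f(x)\geq(\mu(q)-d/R)^{2}$. Since $|g|<1/R$,
\[
E_{q,-g}(x)\geq d^{2}/R^{2}-4\mu(q)d/R,
\]
and (3.3) gives $f(q)h^{2}/d^{2}\leq4\mu(q)d/R$.

iii. If $WR=\infty$, then by (ii) the closed $k$-manifold $K$ lies in a $k$-plane, which is impossible. The second assertion is (i) with $R=WR$. Both assertions are also true, trivially, when $WR=0$.
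\end{proof}

\begin{corollary}
Let $(K,\mu)$ be a $C^{1}$ pair and $0<R<r_{\mu}$. Then $WR\geq R$ if and only if every element of $D(R)$ is minimizing. Moreover,
\[
WR^{-2}=\sup\{\Lambda(q,x):q\neq x,\ \Delta(q,x)>0\}.
\]
\end{corollary}

\begin{proof}
By (2.3) and (2.4), all of $D(R)$ is minimizing exactly when (3.1) holds for all $b\in S_{q}$ with $|b|>1/R$. It then holds for $|b|=1/R$ by continuity. Every shorter $b\in S_{q}$ is a convex combination of two elements of $S_{q}$ of length $1/R$, and $E_{q,b}$ is affine in $b$. So (3.1) holds on all of $S_{q}$, and Proposition 1 gives the first assertion.

By (2.6), all of $D(R)$ is minimizing exactly when, for all $q\neq x$, the open ball $\{|\xi-\nu|^{2}<\Delta\}$ in $NK_{q}$ misses $\{|\xi|^{2}>R^{-2}-|g|^{2}\}$. This means that either $\Delta\leq0$ or $(|\nu|+\sqrt{\Delta})^{2}\leq R^{-2}-|g|^{2}$. The latter inequality is $\Lambda\leq R^{-2}$. Since $WR<r_{\mu}$, the formula follows.
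\end{proof}

\begin{corollary}
For a $C^{1}$ pair and $0<r<WR$, the map
\[
(q,z)\longmapsto q-r^{2}\mu(q)\grad\mu(q)+z
\]
is a homeomorphism from $\{(q,z)\in NK:|z|^{2}<r^{2}f(q)(1-r^{2}|\grad\mu(q)|^{2})\}$ onto $O(K,\mu r)$.
\end{corollary}

\begin{proof}
By (2.2), the preimages of $p$ correspond to the critical points of $H_{p,r^{2}}$ with negative value. Such a point exists exactly when $p\in O(K,\mu r)$. By (3.1) it is a minimizer, so it equals $\pi(p,r^{2})$, which is continuous in $p$.
\end{proof}

\section{$WR$ and $UR$}

The functions $F_{p}$ can have degenerate minima below $FocRad^{-}$, which is the main difficulty in [D2]. We work instead with the critical points of $H_{p,\lambda}$ that have negative value. These turn out to be strict local minima.

\begin{lemma}
Let $h$ be a $C^{1}$ function on a closed $C^{1}$ manifold, and assume that every critical point in $\{h<0\}$ is a strict local minimum. Then each component of $\{h<0\}$ contains exactly one critical point.
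\end{lemma}

\begin{proof}
This is a standard mountain pass argument. Minimizing $h$ over the closure of a component gives one critical point in it. Suppose that the component contains two, $a\neq a'$. Let $m<0$ be the infimum of the $t$ for which $a$ and $a'$ lie in one component $C_{t}$ of $\{h\leq t\}$. The nested intersection $C=\bigcap_{t>m}C_{t}$ is connected, so it is a component of $\{h\leq m\}$ containing $a$ and $a'$.

A point of $C$ with $h=m$ is not isolated in $C$. Hence it is not a strict local minimum, and so it is a regular point. It follows that $C$ is a connected manifold, possibly with boundary, whose interior $C\cap\{h<m\}$ contains $a$ and $a'$. The interior is path connected. On a path in it from $a$ to $a'$, the maximum of $h$ is less than $m$, a contradiction.
\end{proof}

\begin{proposition}
$WR=UR$ for every $C^{1}$ pair.
\end{proposition}

\begin{proof}
Corollary 1 gives $WR\leq FocRad^{-}$. Let $(q,x)$ be a double critical pair, $r=\sqrt{\Sigma(q,x)}$ and $u=(x-q)/|x-q|$. The point $p=q+r\mu(q)u$ lies strictly between $q$ and $x$, and $F_{p}(q)=F_{p}(x)=r^{2}$. Criticality of $\Sigma$ in its first variable means $u^{T}=-r\grad\mu(q)$, so $q$ is a critical point of $F_{p}$. If $r<WR$, then $q\in M_{p}$ by Corollary 1, and so $x\in M_{p}$. By Proposition 3, $\iota_{p}(M_{p})$ then contains the segment from $\iota_{p}q$ to $\iota_{p}x$. This segment passes through $p$, which is not a value of $\iota_{p}$. Therefore $r\geq WR$, and $WR\leq UR$.

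For the reverse inequality, fix $0<R<UR$ and $0<\lambda<R^{2}$, and write $H_{p}=H_{p,\lambda}$. We will show that $H_{p}$ has at most one critical point with negative value. This implies $WR\geq R$.

\textbf{Claim 1.} A critical point $q$ of $H_{p}$ with $H_{p}(q)<0$ is a strict local minimum.

Since $R<FocRad^{-}$, (2.3) gives
\[
\limsup_{x\rightarrow q}\frac{E_{q,b}(x)}{|x-q|^{2}}\leq\max(R^{-2},|b|^{2})
\]
for $b\in S_{q}$ with $|b|\geq1/R$. By convex combinations, as in Corollary 1, this holds for all $b\in S_{q}$. Write $p=q+\lambda\mu(q)b$. Then $b\in S_{q}$ and $\lambda\max(R^{-2},|b|^{2})<1$, so the claim follows from (2.2).

Let $Y=\{(x,p)\in K\times\R^{n}:H_{p}(x)<0\}$. For $(x,p)\in Y$, Lemma 2 provides a unique critical point $c(x,p)$ in the component of $x$ in $\{H_{p}<0\}$.

\textbf{Claim 2.} The map $c:Y\rightarrow K$ is continuous.

Let $q=c(x,p)$. Take an arbitrarily small closed coordinate ball $V$ about $q$ such that $H_{p}<0$ on $V$ and $H_{p}>H_{p}(q)$ on $\partial V$. Take a compact connected set $\Gamma\subset\{H_{p}<0\}$ containing $V$ and a neighborhood of $x$. For $(x',p')$ near $(x,p)$, we have $x'\in\Gamma\subset\{H_{p'}<0\}$, and the minimum of $H_{p'}$ on $V$ is attained in the interior of $V$. Hence $c(x',p')\in V$, which proves the claim.

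Now put
\[
Z=\{(x,y,p):(x,p),(y,p)\in Y\},\qquad Z_{0}=\{(x,y,p)\in Z:c(x,p)=c(y,p)\}.
\]
By Claim 2, $Z_{0}$ is closed in $Z$. It is also open, since it consists of the triples for which $x$ and $y$ are joined by a path in $\{H_{p}<0\}$. The fiber of $Z$ over $(x,y)\in K\times K$ is
\[
B(x,\sqrt{\lambda}\mu(x))\cap B(y,\sqrt{\lambda}\mu(y)).
\]
This set is convex, and it is nonempty exactly when $\Sigma(x,y)<\lambda$. Hence $Z_{0}$ and $Z-Z_{0}$ project onto disjoint open sets $O_{0}$ and $O_{1}$ with union $\{\Sigma<\lambda\}$. The diagonal lies in $O_{0}$.

Suppose $O_{1}\neq\varnothing$. The sets $O_{1}\cap\{\Sigma\leq l\}$ are compact for $l<\lambda$, so $\Sigma$ attains a minimum on $O_{1}$. This is a double critical pair with $\sqrt{\Sigma}<R<\frac{1}{2}DCSD$, which is impossible. Thus $Z=Z_{0}$. If $x$ and $y$ are critical points of $H_{p}$ with negative values, then $x=c(x,p)=c(y,p)=y$.
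\end{proof}

\begin{definition}
For a $C^{2}$ pair and $X\in UTK_{q}$, put $\kappa(X)=|\II(X,X)|$, $g=\grad\mu(q)$, and
\begin{align*}
\Delta(X)&=\mu\Hess\mu(X,X)+\tfrac{1}{4}\mu^{2}\kappa(X)^{2}-\left(|g|^{2}-(g\cdot X)^{2}\right),\\
\Lambda(X)&=|g|^{2}+\left(\tfrac{1}{2}\mu\kappa(X)+\sqrt{\Delta(X)}\right)^{2}\quad\text{if }\Delta(X)\geq0.
\end{align*}
\end{definition}

The last term of $\Delta(X)$ vanishes for curves, and then these are the functions of [D2, Definition 9].

\begin{proposition}
For every $C^{2}$ pair,
\begin{align*}
(FocRad^{-})^{-2}&=\max\left(r_{\mu}^{-2},\ \sup\{\Lambda(X):X\in UTK,\ \Delta(X)>0\}\right),\\
(FocRad^{0})^{-2}&=\max\left(r_{\mu}^{-2},\ \sup\{\Lambda(X):X\in UTK,\ \Delta(X)\geq0\}\right).
\end{align*}
\end{proposition}

\begin{proof}
Let $x\rightarrow q$ along a $C^{2}$ curve in $K$ with initial velocity $X$ and initial acceleration $\II(X,X)$. By Taylor's formula, $\nu(q,x)\rightarrow\frac{1}{2}\mu\II(X,X)$ and
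\[
\frac{E_{q,-g}(x)}{|x-q|^{2}}\rightarrow\tfrac{1}{2}\Hess f(X,X)=\mu\Hess\mu(X,X)+(g\cdot X)^{2}.
\]
So $\Delta(q,x)\rightarrow\Delta(X)$ by (2.5). For $p=\exp^{\mu}(q,w)$ and $w\neq0$, (2.6) becomes
\begin{equation}
\begin{aligned}
\frac{\mu^{2}}{2|w|^{2}}\Hess F_{p}(X,X)&=\left|\xi-\tfrac{1}{2}\mu\II(X,X)\right|^{2}-\Delta(X)\\
&=|\xi|^{2}+|g|^{2}-\mu\,\xi\cdot\II(X,X)-\tfrac{1}{2}\Hess f(X,X).
\end{aligned}
\end{equation}
For $w=0$ the Hessian is positive definite. The lower limit in Definition 4 is the minimum of $\frac{1}{2}\Hess F_{p}(X,X)$ over $UTK_{q}$. As $w$ ranges over $0<|w|<r$, the vector $\xi$ ranges over $|\xi|^{2}>r^{-2}-|g|^{2}$. On this range, (4.1) is nonnegative if and only if $\Delta(X)\leq0$ or $\Lambda(X)\leq r^{-2}$. It is positive if and only if $\Delta(X)<0$ or $\Lambda(X)\leq r^{-2}$.
\end{proof}

\section{$DIR$, $TIR$ and $AIR$}

By invariance of domain, if $\exp^{\mu}$ is injective on an open subset of $D(r_{\mu})$, then it maps that subset homeomorphically onto an open set. In particular $TIR\leq AIR$.

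\begin{proposition}
i. $AIR\leq WR$ for every $C^{1}$ pair.

ii. Parts (ii) and (iii) of Theorem 2 hold.

iii. $AIR=WR$ for every one-dimensional $C^{1}$ pair.
\end{proposition}

\begin{proof}
i. We follow the idea of [D2, Proposition 6]. Let $\exp^{\mu}$ be injective on an open dense set $U\subset D(r)$. The non-minimizing vectors form an open subset of $D(r)$. Suppose it is nonempty, and choose a nonempty open $V\subset U$ whose closure lies in it. The set $V_{0}=\exp^{\mu}(V)$ is open. Each $p\in V_{0}$ has $G(p)<r^{2}$, so it is also the image of a minimizing vector of $D(r)$. Hence the open set $D(r)\cap(\exp^{\mu})^{-1}(V_{0})-\overline{V}$ is nonempty, and it meets $U$. This contradicts injectivity on $U$. By Corollary 1, $r\leq WR$.

ii. Let $r^{2}=G(p)$ with $0<r<WR$. The $j$-dimensional convex set $\iota_{p}(M_{p})$ is homeomorphic to a subset of $K$, so $j\leq k$. Suppose that $j\geq1$ and that the affine hull of this set contains $p$. Then $M_{p}$ has two points $x\neq x'$ on one ray from $p$, and $|\mu(x)-\mu(x')|=|x-x'|/r$. This contradicts Proposition 4(ii). So the affine hull misses $p$, and its inverse image lies on a $j$-sphere through $p$.

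For a $C^{1}$ pair, all of $D(WR)$ is minimizing by Corollary 1. Together with the remarks after (2.4), this gives the description of the preimage of $p$. Thus, for $r\leq WR$, the map $\exp^{\mu}\mid D(r)$ is injective if and only if $M_{p'}$ is a point whenever $G(p')<r^{2}$. Since $TIR\leq WR$ by (i), the formula for $TIR$ follows.

iii. Fix $0<r<WR$. Call $M_{p}$ a \emph{collapsing arc} if $p\in\R^{n}$, $G(p)<r^{2}$ and $M_{p}$ is not a point. By Proposition 3 and (ii), it is a closed arc of a circle through $p$. Suppose two collapsing arcs $M_{p}$ and $M_{p'}$ share a subarc. Then they lie on the same circle, and $G(p')|x-p|^{2}=G(p)|x-p'|^{2}$ on the subarc. By analyticity this holds on the whole circle, and $x=p$ gives $p=p'$.

Let $A$ be the union of the interiors in $K$ of the collapsing arcs. Each point of $A$ lies on exactly one collapsing arc, and all collapsing arcs lie in $\overline{A}$. Let $U$ consist of the $(q,w)\in D(r)$ such that either $q\notin\overline{A}$, or $q$ is interior to a collapsing arc $M_{p}$ and $\exp^{\mu}(q,w)\neq p$. This set is open. It is dense, because $\overline{A}-A$ is nowhere dense in $K$ and only one point is removed from each fiber over $A$. If $(q,w)\in U$ has image $p'$, then $M_{p'}=\{q\}$. So $\exp^{\mu}$ is injective on $U$, and $AIR\geq r$.
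\end{proof}

\begin{proposition}
Let $(K,\mu)$ be a $C^{2}$ pair.

i. $\exp^{\mu}$ is singular at $(q,w)\in D(r_{\mu})$ if and only if $\Hess F_{p}$ is degenerate at $q$, where $p=\exp^{\mu}(q,w)$.

ii. $AIR=WR$ and $DIR=LR$.
\end{proposition}

\begin{proof}
i. For curves this is [D2, Proposition 5(ii)]. In a local $C^{1}$ trivialization of $TK$, consider the $\R^{k}$-valued $C^{1}$ map
\[
\Psi(q,p)=\grad F_{p}(q)=-\frac{2}{f(q)}\left((p-q)^{T}+\frac{|p-q|^{2}}{\mu(q)}\grad\mu(q)\right).
\]
At $p=\exp^{\mu}(q,w)$, either $p=q$ or $(p-q)^{N}\neq0$. In both cases, every tangent vector at $q$ is $v^{T}$ for some $v\perp p-q$. So the derivative of $\Psi$ in $p$ is onto, and $\ker d\Psi$ has dimension $n$.

The map $(q,w)\mapsto(q,\exp^{\mu}(q,w))$ takes values in $\Psi^{-1}(0)$. It is an immersion, because $\exp^{\mu}$ is an immersion on each fiber; this follows from (2.4) for $w\neq0$ and from Definition 3 at $w=0$. Its differential is therefore an isomorphism onto $\ker d\Psi$. Hence $d\exp^{\mu}$ has a kernel exactly when $d\Psi(X,0)=0$ for some $X\neq0$ in $TK_{q}$. This says that $\Hess F_{p}$ is degenerate.

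ii. Let $0<r<WR$, and let $U\subset D(r)$ be the open set of regular points. For fixed $q$, the determinant of the quadratic form in (4.1) is a polynomial in $\xi\in NK_{q}$ which is positive for large $|\xi|$. Its zero set is nowhere dense, so $U$ is dense in each fiber of $D(r)$.

Let $(q,w)\in U$ have image $p$. Then $q$ is a nondegenerate minimum of $F_{p}$, so it is isolated in $M_{p}$. The set $M_{p}$ is connected, by Proposition 3 if $p\notin K$ and trivially otherwise. Hence $M_{p}=\{q\}$, and $\exp^{\mu}\mid U$ is an injective local diffeomorphism. With Proposition 7(i), this proves $AIR=WR$.

The Hessian is positive definite on the zero section, and the fibers of $D(r)$ are connected. So by (i), $\exp^{\mu}$ is regular on all of $D(r)$ if and only if $r\leq FocRad^{0}$. By the preceding paragraph and $DIR\leq AIR$, we get $DIR=\min(WR,FocRad^{0})$. This equals $LR$, by Proposition 5 and $FocRad^{0}\leq FocRad^{-}$.
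\end{proof}

Adding a constant to the weight is a perturbation used in [D2, Proposition 9]. Its monotonicity allows us to avoid Sard's theorem, on which the genericity statement of [D2] rests.

\begin{proposition}
Theorem 1(ii) holds.
\end{proposition}

\begin{proof}
Put
\[
\Theta(\mu)=\max\left(r_{\mu}^{-2},\ \sup\left\{|g|^{2}+\tfrac{1}{4}\mu^{2}\kappa(X)^{2}:\Delta(X)\geq0\right\}\right).
\]
The expression in braces is at most $\Lambda(X)$, with equality if $\Delta(X)=0$. So Propositions 5, 6 and 8 give
\begin{equation}
DIR^{-2}=\max(WR^{-2},\Theta).
\end{equation}
Since $UTK$ is compact, $\Theta$ is upper semicontinuous in the $C^{2}$ topology. By Proposition 2, $WR^{-2}$ is lower semicontinuous. Hence $\mathcal{U}=\{\mu:\Theta<WR^{-2}\}$ is open, and $DIR=AIR$ on $\mathcal{U}$.

Fix $\mu$, and use a subscript $t$ for the quantities belonging to $\mu_{t}=\mu+t$. Neither $g$ nor $r_{\mu}$ depends on $t$, and
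\[
\frac{\Delta_{t}(X)}{\mu_{t}}=\Hess\mu(X,X)+\frac{\mu_{t}\kappa(X)^{2}}{4}-\frac{|g|^{2}-(g\cdot X)^{2}}{\mu_{t}}.
\]
Therefore
\begin{equation}
s<t\text{ and }\Delta_{s}(X)\geq0\quad\Longrightarrow\quad\Delta_{t}(X)\geq\tfrac{1}{4}\mu_{t}\kappa(X)^{2}(t-s).
\end{equation}
In particular, $\Theta_{t}$ is nondecreasing in $t$. So it is continuous off a countable set and has a finite derivative almost everywhere.

If $\Theta_{t}=r_{\mu}^{-2}$, then $\mu_{t}\in\mathcal{U}$ by Proposition 4(iii). Now let $t$ be a point of continuity with $\Theta_{t}>r_{\mu}^{-2}$. For $s<t$ near $t$, the difference $\Theta_{s}-r_{\mu}^{-2}$ is bounded away from $0$. So $\Theta_{s}$ is attained at some $X_{s}$ with $\Delta_{s}(X_{s})\geq0$ and with $\kappa(X_{s})$ bounded away from $0$. By (5.2), $\Delta_{t}(X_{s})>0$, and
\[
WR_{t}^{-2}\geq\Lambda_{t}(X_{s})\geq\Theta_{s}+\mu_{t}\kappa(X_{s})\sqrt{\Delta_{t}(X_{s})}\geq\Theta_{s}+c\sqrt{t-s},
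\]
where $c>0$ does not depend on $s$. Letting $s\rightarrow t$ gives $WR_{t}^{-2}\geq\Theta_{t}$, so $DIR_{t}=AIR_{t}$ by (5.1). If $\Theta$ is differentiable at $t$, then $\Theta_{s}=\Theta_{t}-O(t-s)$. The same inequality, for $s$ close to $t$, then gives $WR_{t}^{-2}>\Theta_{t}$. Thus $\mu_{t}\in\mathcal{U}$ for almost every $t$, and $\mathcal{U}$ is dense.
\end{proof}

\section{Examples}

\begin{example}
\emph{Every compact convex set occurs in Theorem 2.}

Let $C\subset\R^{k}$ be nonempty, compact and convex. Write $C=\bigcap_{i\geq1}\{\ell_{i}\leq0\}$ with $\ell_{i}$ affine. Let $\theta:\R\rightarrow[0,\infty)$ be smooth and convex with zero set $(-\infty,0]$. If $\varepsilon_{i}>0$ decrease fast enough, then $\phi=\sum\varepsilon_{i}\theta\circ\ell_{i}$ is smooth and convex with zero set $C$. The set
\[
Q=\{(y,t)\in\R^{k}\times\R:\phi(y)+(t-2)^{2}\leq1\}
\]
is a compact convex body with smooth boundary. It lies in $\{1\leq t\leq3\}$ and meets $\{t=3\}$ in $C\times\{3\}$.

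Give the half space $\mathbf{H}=\{t>0\}$ its hyperbolic distance $d_{\mathbf{H}}$, and let $\delta=d_{\mathbf{H}}(\cdot,Q)$. Let $c$ lie on the outer normal geodesic ray from $x\in\partial Q$. The hyperbolic ball with center $c$ and with $x$ on its boundary is a Euclidean ball, tangent from outside to the supporting hyperplane of $Q$ at $x$. So $x$ is the only point of $Q$ nearest to $c$. The outer normal rays are thus disjoint and minimize for all time, so they carry no focal points. They define a diffeomorphism $\partial Q\times(0,\infty)\rightarrow\mathbf{H}-Q$. For $\sigma>0$, the level set $K_{\sigma}=\{\delta=\sigma\}$ is therefore a smooth $k$-sphere. It has the following properties.

a. Each $c\in\mathbf{H}-Q$ has a unique nearest point in $K_{\sigma}$. Indeed, $d_{\mathbf{H}}(c,x)\geq|\delta(c)-\sigma|$ for $x\in K_{\sigma}$, with equality exactly when $c$ and $x$ are on the same normal ray.

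b. Each $c\in Q$ has $d_{\mathbf{H}}(c,K_{\sigma})\geq\sigma$.

c. On $K_{\sigma}$ we have $t\leq3e^{\sigma}$, with equality exactly on $C\times\{3e^{\sigma}\}$. This holds because $\log t$ is $1$-Lipschitz, with equality only along vertical lines.

The inversion $\iota=\iota_{0}$ is an isometry of $\mathbf{H}$. Define
\[
K=\iota(K_{\sigma})\subset\R^{k+1}\subset\R^{n},\qquad\mu(x)=\sqrt{x_{k+1}}.
\]
Then $F_{0}(x)=1/(\iota x)_{k+1}$. By (c), $G(0)=e^{-\sigma}/3$ and $\iota(M_{0})=C\times\{3e^{\sigma}\}$.

It remains to bound $WR$ from below. Write a point of $\R^{n+1}-\R^{n}$ as $\hat{p}=(y,a,z)\in\R^{k}\times\R\times\R^{n-k}$, so that $z\neq0$. Put $h=\sqrt{a^{2}+|z|^{2}}$ and $c=(y,h)\in\mathbf{H}$. For $x\in K$,
\[
F_{\hat{p}}(x)=\frac{|x-c|^{2}}{x_{k+1}}+2(h-a)=4h\sinh^{2}\frac{d_{\mathbf{H}}(x,c)}{2}+2(h-a).
\]
So $M_{\hat{p}}$ is the set of points of $K$ that are hyperbolically nearest to $c$. If it has two points, then $c\in\iota(Q)$ by (a). In that case (b) gives $G(\hat{p})\geq4h_{0}\sinh^{2}(\sigma/2)$, where $h_{0}>0$ is the minimum of the last coordinate on $\iota(Q)$. Since $h_{0}$ does not depend on $\sigma$, for large $\sigma$ we obtain
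\[
AIR^{2}=WR^{2}\geq4h_{0}\sinh^{2}(\sigma/2)>G(0).
\]
\end{example}

For a unit speed parametrization $\gamma$ of a component of a curve $K$, and $t>0$, we write
\[
T_{t}(s)=\gamma'(s)\cdot(\gamma(s+t)-\gamma(s)),\qquad n_{t}(s)=\gamma(s+t)-\gamma(s)-T_{t}(s)\gamma'(s).
\]
Then
\begin{equation}
t-T_{t}(s)=\frac{1}{2}\int_{0}^{t}|\gamma'(s+\tau)-\gamma'(s)|^{2}\,d\tau.
\end{equation}
This is $O(t^{2})$, uniformly in $s$, if $\gamma$ is $C^{1,1/2}$, and in particular if $\gamma\in W^{2,2}$.

\begin{example}
\emph{Every embedded closed curve of finite bending energy is thick for some weight.}

We first note that a $C^{1}$ pair has $WR>0$ if, for some $C>0$ and all $q\neq x$,
\begin{equation}
E_{q,-g}(x)+2f(q)h^{2}/d^{2}\leq Cd^{2},
\end{equation}
where $d=|x-q|$, $h=|(x-q)^{N}|$ and $g=\grad\mu(q)$. Indeed, for $b=\xi-g$ with $\xi\in NK_{q}$, we have $2\mu(q)|\xi|h\leq2f(q)h^{2}/d^{2}+\frac{1}{2}|\xi|^{2}d^{2}$. Hence
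\[
E_{q,b}(x)\leq(C+\tfrac{1}{2}|b|^{2})d^{2}\leq\max(2C,|b|^{2})d^{2},
\]
and Proposition 1 applies.

Let the components of $K$ have arclength parametrizations $\gamma\in W^{2,2}$, and let $\kappa=|\gamma''|$. On each component choose a periodic $C^{1}$ function $\varphi$ with $\varphi''=c-4\kappa^{2}$ in the weak sense, where $c$ is the mean of $4\kappa^{2}$. Put $f=\mu^{2}=e^{\varphi}$.

Inequality (6.2) is clear when $d$ is bounded away from $0$. So, reversing the orientation if necessary, let $q=\gamma(s)$ and $x=\gamma(s+t)$, with $t>0$ small and $d\geq t/2$. Put
\[
J=\int_{0}^{t}(t-\tau)\kappa(s+\tau)^{2}\,d\tau.
\]
Taylor's formula gives $h\leq\int_{0}^{t}(t-\tau)\kappa(s+\tau)\,d\tau$. By the Cauchy--Schwarz inequality $h^{2}\leq\frac{1}{2}t^{2}J$, so $2h^{2}/d^{2}\leq4J$. By (6.1) and the boundedness of $\varphi'$,
\begin{align*}
E_{q,-g}(x)/f(q)&=e^{\varphi(s+t)-\varphi(s)}-1-\varphi'(s)T_{t}(s)\\
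&=\varphi(s+t)-\varphi(s)-t\varphi'(s)+O(t^{2})=-4J+O(t^{2}),
\end{align*}
uniformly in $s$. Thus (6.2) holds, and $AIR=WR>0$ by Proposition 7(iii).

For instance, take a simple closed $C^{1}$ plane curve which is smooth for $s\neq0$ and has signed curvature $|s|^{-1/2}/|\log|s||$ near $s=0$. Its bending energy is finite, and it is not $C^{1,\alpha}$ for any $\alpha>\frac{1}{2}$. Its uniform thickness is $0$, but $AIR>0$ for the weight above.
\end{example}

\section{Regularity and Compactness}

Passing from a flatness bound to graph patches of uniform size is a familiar step; see [KSM] and its references. We include a proof of the version needed here. Let $\Pi_{q}$ and $\Pi_{q}^{\perp}$ be the orthogonal projections onto $TK_{q}$ and $NK_{q}$, and put
\[
\vartheta(q,x)=\|\Pi_{q}-\Pi_{x}\|=\max\{|\Pi_{x}^{\perp}e|:e\in UTK_{q}\}.
\]

\begin{lemma}
Let $K$ be a closed $C^{1}$ submanifold with $|\Pi_{q}^{\perp}(x-q)|\leq c|x-q|^{3/2}$ for all $q,x\in K$, and put $\rho=(64c)^{-2}$. Then $\vartheta(q,x)\leq13c|x-q|^{1/2}$ whenever $|x-q|\leq\rho$. Each $K\cap B(q,\rho)$ is a graph over an open subset of $q+TK_{q}$ containing the open disc of radius $\rho/2$ about $q$. The differential of the graph function is $\frac{1}{2}$-H\"older, with a constant depending only on $c$.
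\end{lemma}

\begin{proof}
Let $r\in(0,\rho]$ be maximal such that $\vartheta(q,x)\leq\frac{1}{4}$ whenever $|x-q|<r$. For $y,y'\in K\cap B(q,r)$,
\[
|\Pi_{q}^{\perp}(y'-y)|\leq\left(\vartheta(q,y)+c\sqrt{2\rho}\right)|y'-y|\leq\tfrac{1}{2}|y'-y|.
\]
So $y\mapsto\Pi_{q}(y-q)$ is an injective local diffeomorphism on $K\cap B(q,r)$, and it shrinks distances by a factor of at most $2$. The part of its image in the open disc of radius $r/2$ is then open and closed in that disc, so it is the whole disc.

Let $0<d=|x-q|\leq r$ and $e\in UTK_{q}$. Choose $y\in K$ with $\Pi_{q}(y-q)=\frac{d}{4}e$ and $|y-q|\leq d/2$. Since $\frac{d}{4}e=(y-x)-(q-x)-\Pi_{q}^{\perp}(y-q)$,
\[
\tfrac{d}{4}|\Pi_{x}^{\perp}e|\leq cd^{3/2}\left((\tfrac{3}{2})^{3/2}+1+(\tfrac{1}{2})^{3/2}\right)\leq\tfrac{13}{4}cd^{3/2}.
\]
Thus $\vartheta(q,x)\leq13c\sqrt{d}\leq\frac{13}{64}$ for $d\leq r$. By compactness, $\vartheta\leq\frac{1}{4}$ holds for slightly larger distances too, so $r=\rho$. The last assertion follows because, on $\{\vartheta\leq\frac{1}{4}\}$, the differential of the graph function is a Lipschitz function of the tangent plane.
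\end{proof}

By Proposition 4(ii), the lemma applies to every weighted submanifold with $WR\geq R$, with $c=2(R\min\mu)^{-1/2}$.

\begin{proposition}
Let $(K,\mu)$ be a one-dimensional weighted submanifold with $WR\geq R>0$, and let $\gamma$ parametrize a component by arclength. Then $\gamma\in W^{2,2}$ and $\int|\gamma''|^{2}\leq4\int(R\mu)^{-2}$. If $\mu\circ\gamma$ is $C^{1,1}$, then so is $\gamma$.
\end{proposition}

\begin{proof}
By Proposition 4 and Lemma 3, $f(s)=\mu(\gamma(s))^{2}$ is Lipschitz and $\gamma$ is $C^{1,1/2}$. Apply (3.3) at a point $s$ where $f$ is differentiable, with $x=\gamma(s+t)$ and $t>0$ small. Since $|x-q|\leq t$,
\begin{equation}
\frac{|n_{t}(s)|^{2}}{t^{2}}\leq\frac{t^{2}}{R^{2}f(s)}-\left(\frac{f(s+t)}{f(s)}-1\right)+\frac{f'(s)}{f(s)}T_{t}(s).
\end{equation}
We integrate this over a period. We have $\int f'/f=0$ and
\[
\int\left(\frac{f(s+t)}{f(s)}-1\right)ds\geq\int\log\frac{f(s+t)}{f(s)}\,ds=0.
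\]
Therefore
\begin{equation}
\int\frac{|n_{t}|^{2}}{t^{4}}\,ds\leq\int\frac{ds}{R^{2}f}+\left\|\frac{f'}{f}\right\|_{\infty}\int\frac{t-T_{t}}{t^{2}}\,ds.
\end{equation}
By (6.1), the right side is bounded as $t\rightarrow0$. So the functions
\begin{equation}
\frac{2}{t^{2}}\left(\gamma(s+t)-\gamma(s)-t\gamma'(s)\right)=\frac{2n_{t}}{t^{2}}-\frac{2(t-T_{t})}{t^{2}}\gamma'
\end{equation}
are bounded in $L^{2}$. They converge to $\gamma''$ as distributions, so $\gamma''\in L^{2}$.

It follows that $\int|\gamma'(s+\tau)-\gamma'(s)|^{2}ds\leq\tau^{2}\int|\gamma''|^{2}$, and (6.1) gives $\int(t-T_{t})\,ds=O(t^{3})$. Hence the last term of (7.2) tends to $0$, and $2n_{t}/t^{2}\rightarrow\gamma''$ weakly in $L^{2}$. The integral inequality follows from the weak lower semicontinuity of the norm.

If $f$ is $C^{1,1}$, then the right side of (7.1) is $O(t^{2})$ uniformly in $s$. The functions (7.3) are then uniformly bounded, and $\gamma''\in L^{\infty}$.
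\end{proof}

We will use the following result of Kolasi\'nski, Strzelecki and von der Mosel [KSM, Theorems 3 and 4]. Fix $\rho_{0},L_{0}>0$, $\alpha\in(0,1]$ and a closed ball in $\R^{n}$. Consider the compact $k$-dimensional submanifolds $K$ of this ball such that, for each $q\in K$,
\[
K\cap B(q,\rho_{0})=(q+\operatorname{graph}u)\cap B(q,\rho_{0})
\]
for a $1$-Lipschitz map $u:TK_{q}\rightarrow NK_{q}$ with $u(0)=0$ and $du(0)=0$, whose differential is $\alpha$-H\"older with constant $L_{0}$. \emph{Every sequence in this class has a subsequence $K_{i}$ which converges in the Hausdorff distance to a member $K$ of the class. For large $i$, $K_{i}$ is ambient isotopic to $K$, and there are diffeomorphisms of $\R^{n}$ taking $K_{i}$ onto $K$ whose bilipschitz constants tend to $1$.}

\begin{proposition}
Theorem 4 holds.
\end{proposition}

\begin{proof}
i. Lemma 3 applies to all members of the class with the same $c$. Multiplying the graph functions by a cutoff function at a fixed small scale, we see that they all lie in one class of [KSM], with $\alpha=\frac{1}{2}$. Given a sequence $(K_{i},\mu_{i})$, pass to a subsequence with $K_{i}\rightarrow K$ as above. By Proposition 4(ii), the $\mu_{i}$ extend to $R^{-1}$-Lipschitz functions $\R^{n}\rightarrow[c_{1},c_{2}]$. A further subsequence converges locally uniformly to a function $\mu$. Then $(K_{i},\mu_{i})\rightarrow(K,\mu)$, and Proposition 2 gives
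\[
WR(K,\mu)\geq\limsup WR(K_{i},\mu_{i})\geq R.
\]
This proves compactness. The isotopy type is eventually constant along the subsequence, so there are only finitely many types. The same argument, applied to a maximizing sequence in one type, gives a maximizer.

ii. All competitors satisfy $AIR=WR$, by Proposition 7(iii). If the supremum is $0$, then every competitor is a maximizer. Otherwise take a maximizing sequence $\gamma_{i}$, with images $K_{i}$, such that $\gamma_{i}(0)=0$ and $WR\geq R>0$. By Proposition 10, it is bounded in $W^{2,2}$, so a subsequence converges in $C^{1}$ to a unit speed curve $\gamma$. As in (i), we may assume that the $K_{i}$ converge to a knot $K$ of the given type. The length of $K$ is $L$, since the bilipschitz constants tend to $1$.

The curve $\gamma$ is a unit speed $C^{1}$ map of $\R/L\mathbf{Z}$ onto $K$. So it is a covering map, and comparing lengths shows that it is an embedding. The graphs $\{(\gamma_{i}(s),m(s))\}$ converge to $\{(\gamma(s),m(s))\}$, and $\gamma$ is a maximizer by Proposition 2.

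If $m$ is $C^{1,1}$, then every smooth competitor satisfies (6.2), so the maximum is positive. Every maximizer is then $C^{1,1}$ by Proposition 10.
\end{proof}

\subsection{Proofs of the Theorems}

\textbf{Theorem 1}(i) combines Corollary 1 with Propositions 5, 7 and 8; part (ii) is Proposition 9, and part (iii) is Proposition 2. \textbf{Theorem 2} consists of Proposition 3, Proposition 7(ii) and Example 1. \textbf{Theorem 3} follows from Proposition 4, Lemma 3, Proposition 10 and Example 2. \textbf{Theorem 4} is Proposition 11.

\section{References}

[A]\qquad F. Aurenhammer, \textit{Power diagrams: properties, algorithms and applications}, SIAM J. Comput. \textbf{16} (1987) 78--96.

[CKS]\qquad J. Cantarella, R. B. Kusner and J. M. Sullivan, \textit{On the minimum ropelength of knots and links}, Invent. Math. \textbf{150} (2002) 257--286.

[DMT]\qquad M. Degiovanni, A. Marino and M. Tosques, \textit{Evolution equations with lack of convexity}, Nonlinear Anal. \textbf{9} (1985) 1401--1443.

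[D1]\qquad O. C. Durumeric, \textit{Thickness formula and $C^{1}$-compactness for $C^{1,1}$ Riemannian submanifolds}, arXiv:math/0204050.

[D2]\qquad O. C. Durumeric, \textit{Nonuniform thickness and weighted distance}, Topology Appl. \textbf{156} (2009) 1578--1608; arXiv:0705.2407.

[DL]\qquad O. C. Durumeric and R. G. Ligo, \textit{A nonuniform extension of the M\"obius energy}, Topology Appl. \textbf{317} (2022) 108159.

[F]\qquad H. Federer, \textit{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959) 418--491.

[GM]\qquad O. Gonzalez and J. H. Maddocks, \textit{Global curvature, thickness, and the ideal shapes of knots}, Proc. Natl. Acad. Sci. USA \textbf{96} (1999) 4769--4773.

[H]\qquad K. Huerter, \textit{Non uniform thickness and weighted global radius of curvature of smooth curves}, Ph.D. thesis, University of Iowa, 2009.

[KSM]\qquad S. Kolasi\'nski, P. Strzelecki and H. von der Mosel, \textit{Compactness and isotopy finiteness for submanifolds with uniformly bounded geometric curvature energies}, Comm. Anal. Geom. \textbf{26} (2018); arXiv:1504.04538.

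[LSDR]\qquad R. A. Litherland, J. Simon, O. Durumeric and E. Rawdon, \textit{Thickness of knots}, Topology Appl. \textbf{91} (1999) 233--244.

[V]\qquad L. P. Vlasov, \textit{Approximative properties of sets in normed linear spaces}, Russian Math. Surveys \textbf{28} (1973), no. 6, 1--66.

\end{document}
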